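\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{\mathbb{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hd}{\widehat{\delta}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cl}{cl}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\title{Automorphism groups of universal diversities:\\ elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Hallb\"ack's theorems on the Urysohn diversity $\U$ and its rational counterpart $\U_\Q$: the group $\aut(\U)$ is a universal Polish group with a dense conjugacy class, and $\aut(\U_\Q)$ has ample generics and embeds densely into $\aut(\U)$. The main step is a counting argument that replaces the Herwig--Lascar theorem. It embeds any finite diversity into a finite power of another one, so that every partial automorphism is induced by a permutation of the coordinates.
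\end{abstract}

\section{Introduction}

A metric measures pairs of points. The diversities of Bryant and Tupper \cite{BT} measure all finite sets, subject to a triangle inequality.

\begin{definition}
A \textnormal{\textbf{diversity}} is a set $X$ with a function $\delta$ from its finite subsets to $[0,\infty)$ such that $\delta(A)=0$ exactly when $|A|\leq1$, and $\delta(A\cup C)\leq\delta(A\cup B)+\delta(B\cup C)$ whenever $B\neq\emptyset$. It is \textnormal{\textbf{rational}} if all values of $\delta$ are rational.
\end{definition}

Given the first axiom, the second is equivalent to $\delta$ being \textbf{monotone} under inclusion and \textbf{sublinear}, by which we mean that $\delta(A\cup B)\leq\delta(A)+\delta(B)$ whenever $A\cap B\neq\emptyset$. We drop braces and write, for example, $\delta(x,Y)$ for $\delta(\{x\}\cup Y)$. Repeated use of sublinearity gives
\begin{equation}\label{star}
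\delta(E\cup Y_1\cup\dots\cup Y_k)\leq\delta(E)+\sum_i\delta(x_i,Y_i)
\qquad\text{for }x_1,\dots,x_k\in E,
\end{equation}
and in particular
\begin{equation}\label{lip}
|\delta(x_1,\dots,x_k)-\delta(y_1,\dots,y_k)|\leq\sum_i\delta(x_i,y_i).
\end{equation}
Topological terms refer to the metric $\delta(x,y)$. By \eqref{lip}, $\delta$ extends to the completion. A map that preserves $\delta$ is an \textbf{embedding}, and a bijective embedding is an \textbf{isomorphism}. A \textbf{partial automorphism} of $X$ is an isomorphism between two finite subsets of $X$.

Bryant, Nies and Tupper \cite{BNT} constructed the \emph{Urysohn diversity} $\U$, the unique complete separable diversity that is universal and ultrahomogeneous. Hallb\"ack \cite{Hal} introduced its countable rational analogue $\U_\Q$ and proved the following three theorems. The groups carry the topology of pointwise convergence, with $\U_\Q$ regarded as discrete for this purpose.

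\begin{introtheorem}\label{introuniversal}
Every Polish group is topologically isomorphic to a closed subgroup of $\aut(\U)$.
\end{introtheorem}

\begin{introtheorem}\label{introdense}
There is a continuous injective homomorphism from $\aut(\U_\Q)$ to $\aut(\U)$ with dense image, and both groups have a dense conjugacy class.
\end{introtheorem}

\begin{introtheorem}\label{introample}
The group $\aut(\U_\Q)$ has ample generics.
\end{introtheorem}

We reprove all three (Theorem \ref{universal}, Theorem \ref{dense} with Corollary \ref{conjugacy}, and Theorem \ref{ample}). The deepest ingredient is an extension theorem: a finite diversity is contained in a finite diversity in which all its partial automorphisms extend to automorphisms. Following Solecki's proof for metric spaces \cite{Sol}, Hallb\"ack encodes the failures of the triangle inequality as forbidden relational structures, applies the Herwig--Lascar theorem \cite{HL}, and completes the resulting structure to a diversity. Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril have given an elementary proof of the Herwig--Lascar theorem by a construction in several layers \cite{HKN2}, and a shorter proof for the special case of metric spaces \cite{HKN1}. The latter builds an edge-labelled graph, removes its non-metric cycles one length at a time, and then takes the path metric.

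Our proof has no forbidden configurations, no iteration and no completion step. The extension is a power $T^\Omega$ with the maximum diversity, so the triangle inequality holds from the start. The coordinates of the embedding are nonexpansive maps into $T$, and all we do is decide how often to repeat each of them. The closest precedent we know is the argument for graphs in \cite[Section 4.1]{HL}, where vertices are represented by sets, the sets are padded to equal size, and the ground set is permuted. The new point is Lemma \ref{counting}, which allows such padding when only the closed sets of a suitable closure operator may be used.

For Theorems \ref{introuniversal} and \ref{introdense} we keep the plan of \cite{Hal} and shorten its steps. Theorem \ref{introuniversal} still rests on the method of Kat\v etov \cite{Kat} and Uspenskij \cite{Usp}, but we adjoin only countably many orbits at each stage, so no separability theorem for spaces of admissible maps is needed. In Theorem \ref{introdense} an explicit formula replaces a minimisation over connected covers.

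No result of \cite{Hal} is used. We quote only the characterisation of $\U$ (Theorem \ref{char}), Fra\"iss\'e's theorem, and three textbook facts \cite{Kec}: the Baire category theorem, the existence of a compatible left-invariant metric on a Polish group, and the closedness of Polish subgroups of Polish groups.

\section{Universality of $\boldsymbol{\aut(\U)}$}

We begin with the criterion by which $\U$ is recognised.

\begin{definition}
A nonempty diversity $X$ has the \textnormal{\textbf{approximate extension property}} if the following holds. For every nonempty finite $S\subset X$, every diversity $(S\cup\{z\},\delta')$ extending $S$ by one point, and every $\epsilon>0$, some $x\in X$ satisfies $|\delta(x,Y)-\delta'(z,Y)|\leq\epsilon$ for all $Y\subset S$.
\end{definition}

\begin{theorem}[{\cite[Theorem 14, Lemmas 16 and 17]{BNT}}]\label{char}
The completion of a separable diversity with the approximate extension property is isomorphic to $\U$.
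\end{theorem}

Most of our constructions take place in a function space that plays the role of $\ell_\infty$. Formulas \eqref{hat} and \eqref{ext} below are those used for admissible maps in \cite{BNT}, and \eqref{hat} has its origin in the tight span of \cite{BT}. We apply them to functions that are merely subadditive.

\begin{definition}
Let $X$ be a nonempty diversity, and put $\kappa_x(Y)=\delta(x,Y)$. Let $K(X)$ be the set of functions $t$ from the finite subsets of $X$ to $[0,\infty)$ such that $t-\kappa_x$ is bounded for some (equivalently, every) $x\in X$, and which are \textnormal{\textbf{subadditive}}: $t(Y\cup Y')\leq t(Y)+t(Y')$ for all $Y,Y'$. Put $\hd(\emptyset)=0$ and, for nonempty finite $F\subset K(X)$,
\begin{equation}\label{hat}
\hd(F)=\sup\Big[t(Y_1\cup\dots\cup Y_k)-\sum_i t_i(Y_i)\Big],
\end{equation}
where $k\geq1$, the functions $t,t_1,\dots,t_k\in F$ need not be distinct, and the $Y_i\subset X$ are finite.
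\end{definition}

Call a map $z\mapsto f_z$ from a diversity $Z$ to $K(X)$ \textbf{nonexpansive} if $\hd(f(E))\leq\delta(E)$ for all finite $E\subset Z$. By \eqref{hat}, this says that
\begin{equation}\label{nonexp}
f_z(Y_1\cup\dots\cup Y_k)\leq\delta(z,z_1,\dots,z_k)+\sum_i f_{z_i}(Y_i)
\end{equation}
for all $z,z_1,\dots,z_k\in Z$ and all finite $Y_i\subset X$. Subadditivity of $f_z$ is the case $k=2$, $z_1=z_2=z$ of \eqref{nonexp}.

\begin{lemma}\label{space}
$(K(X),\hd)$ is a diversity with $\hd(t,u)=\|t-u\|_\infty$, and $\kappa\colon X\to K(X)$ is an embedding. If $X$ is finite, the supremum in \eqref{hat} is attained.
\end{lemma}

\begin{proof}
By subadditivity, the bracket in \eqref{hat} does not decrease if we merge two indices with the same $t_i$, or if $k>1$ and we delete an index with $t_i=t$. This gives $\hd(t)=0$, $\hd(t,u)=\|t-u\|_\infty$ and the last assertion. Monotonicity is clear.

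For sublinearity let $u\in F\cap F'$, and consider a bracket for $F\cup F'$ with, say, $t\in F$. If all $t_i$ lie in $F$, it is at most $\hd(F)$. Otherwise let $W$ be the union of the $Y_i$ with $t_i\notin F$. Then
\[
t\Big(\bigcup_iY_i\Big)\leq\hd(F)+\sum_{t_i\in F}t_i(Y_i)+u(W)
\leq\hd(F)+\hd(F')+\sum_it_i(Y_i).
\]
So $\hd$ is sublinear. As it is finite on pairs, it is finite everywhere.

The map $\kappa$ satisfies \eqref{nonexp} by \eqref{star}. If $Y=\{y_1,\dots,y_k\}$, the choice $t_i=\kappa_{y_i}$, $Y_i=\{y_i\}$ shows that
\begin{equation}\label{lower}
\hd(t,\kappa(Y))\geq t(Y)\qquad\text{for all }t\in K(X).
\end{equation}
For $t=\kappa_{y_1}$ this reads $\hd(\kappa(Y))\geq\delta(Y)$. Hence $\kappa$ is an embedding.
\end{proof}

Next we extend $\kappa$ to new points, in the way McShane \cite{McS} extends a Lipschitz function.

\begin{lemma}\label{extend}
Let $X$ be a diversity and $Z$ a finite diversity that agree on $S=X\cap Z\neq\emptyset$. For $z\in Z$ and finite $Y\subset X$ put
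\begin{equation}\label{ext}
\kappa_z(Y)=\min\Big[\delta(z,s_1,\dots,s_m)+\sum_j\delta(s_j,W_j)\Big],
\end{equation}
where $m\geq1$, $s_j\in S$ and $Y=W_1\cup\dots\cup W_m$. For $z\in S$ this agrees with the earlier definition. The map $\kappa\colon Z\to K(X)$ is nonexpansive, and $\hd(\kappa_z,\kappa(Y))=\delta(z,Y)$ for all $z\in Z$ and $Y\subset S$.
\end{lemma}

\begin{proof}
Merging indices with the same $s_j$ does not increase the bracket. So the $s_j$ may be taken distinct, and the minimum exists. If $z\in S$ or $Y\subset S$, then \eqref{star}, applied in $X$ or in $Z$ respectively, gives $\kappa_z(Y)\geq\delta(z,Y)$. If $z\in S$, the choice $m=1$, $s_1=z$ gives equality.

To verify \eqref{nonexp}, take an optimal choice in \eqref{ext} for each $\kappa_{z_i}(Y_i)$, and let $S_i$ be the set of points $s_j$ that it uses. Together these choices form a competitor for $\kappa_z(\bigcup_iY_i)$. It has the required cost because, by \eqref{star},
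\[
\delta(z,S_1\cup\dots\cup S_k)\leq\delta(z,z_1,\dots,z_k)+\sum_i\delta(z_i,S_i).
\]
In particular $\kappa_z$ is subadditive and $\|\kappa_z-\kappa_s\|_\infty\leq\delta(z,s)$ for $s\in S$, so $\kappa_z\in K(X)$. Finally, for nonempty $Y\subset S$, \eqref{lower} and nonexpansiveness give
\[
\delta(z,Y)\leq\kappa_z(Y)\leq\hd(\kappa_z,\kappa(Y))\leq\delta(z,Y).\qedhere
\]
\end{proof}

\begin{theorem}\label{universal}
Every Polish group $G$ is topologically isomorphic to a closed subgroup of $\aut(\U)$.
\end{theorem}

\begin{proof}
We construct diversities $X_0\subset X_1\subset\cdots$ with countable dense subsets $D_0\subset D_1\subset\cdots$, together with compatible actions of $G$ by automorphisms whose orbit maps $g\mapsto gx$ are continuous. Let $X_0$ be $G$ with the left translation action, where $\delta(Y)$ is the diameter of $Y$ in a compatible left-invariant metric. Let $D_0$ be any countable dense subset.

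Suppose that $X_n$ and $D_n$ are given. The formula $(gt)(Y)=t(g^{-1}Y)$ defines an action on $K(X_n)$ by automorphisms, with $g\kappa_x=\kappa_{gx}$ for $x\in X_n$. We identify $X_n$ with $\kappa(X_n)$. The one-point extensions of a nonempty finite $S\subset D_n$ form a subset of a Euclidean space, so we may choose a countable dense set of them. Do this for every $S$. For each chosen extension $S\cup\{z\}$, with $z\notin X_n$, Lemma \ref{extend} gives a point $\kappa_z\in K(X_n)$ realising it.

The function $g\kappa_z$ is given by \eqref{ext} with $\delta(gs_j,W_j)$ in place of $\delta(s_j,W_j)$. Since the $s_j$ may be taken distinct,
\[
\|g\kappa_z-h\kappa_z\|_\infty\leq\sum_{s\in S}\delta(gs,hs)\qquad\text{for }g,h\in G.
\]
Thus the orbit map of $\kappa_z$ is continuous, and its orbit is therefore separable. Let $X_{n+1}$ be the union of $X_n$ and these countably many orbits. Let $D_{n+1}$ be a countable dense subset containing $D_n$ and the points $\kappa_z$.

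By construction $\bigcup_nD_n$ has the approximate extension property, so the completion of $\bigcup_nX_n$ is $\U$. The action extends to $\U$, and its orbit maps are continuous, being uniform limits of continuous ones. We obtain a continuous homomorphism $G\to\aut(\U)$. Evaluation at $1\in X_0$ is a continuous inverse on its image. The image is thus Polish, and hence closed.
\end{proof}

\section{Fra\"iss\'e theory}

To construct $\U_\Q$ we need to amalgamate finite rational diversities. We count the empty set as a diversity. The \textbf{disjoint sum} of finite diversities $B$ and $C$ is their disjoint union, in which every set meeting both parts receives the value $1+\delta(B)+\delta(C)$. It is a diversity: if the union of two intersecting sets meets both parts, then one of the two already does.

\begin{lemma}\label{amalgam}
Let $B$ and $C$ be finite rational diversities that agree on $A=B\cap C$. There is a rational diversity on $B\cup C$ extending both, such that $g\cup h$ is an automorphism whenever $g\in\aut(B)$ and $h\in\aut(C)$ agree on $A$.
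\end{lemma}

\begin{proof}
If $A=\emptyset$, take the disjoint sum. Otherwise Lemma \ref{extend} gives a map $\kappa\colon B\cup C\to K(B)$. The function $\delta_1(E)=\hd(\kappa(E))$ is rational, monotone, sublinear and zero on singletons. It equals $\delta$ on subsets of $B$ and is at most $\delta$ on subsets of $C$. Define $\delta_2$ by exchanging $B$ and $C$. Take a rational $\epsilon>0$ below all nonzero values on $B$ and $C$, and give each set $E$ with $|E|\geq2$ the value $\max\{\delta_1(E),\delta_2(E),\epsilon\}$. This is a rational diversity extending $B$ and $C$. The bijection $g\cup h$ preserves $A$, $B$, $C$ and their diversities, so it preserves $\delta_1$ and $\delta_2$, which were defined from these data alone.
\end{proof}

View a rational diversity as a relational structure, with a relation $\delta(x_1,\dots,x_k)=r$ for each $k$ and each $r\in\Q$. The finite ones form a hereditary class with countably many isomorphism types, and Lemma \ref{amalgam} gives joint embedding and amalgamation. Fra\"iss\'e's theorem \cite[Theorem 7.1.2]{Hod} therefore provides a countable rational diversity $\U_\Q$, unique up to isomorphism, with the following properties.
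\begin{itemize}
\item[(U1)] Every partial automorphism of $\U_\Q$ extends to an automorphism.
\item[(U2)] Every finite rational diversity extending a finite $A\subset\U_\Q$ embeds into $\U_\Q$ \emph{over} $A$, that is, by a map fixing $A$ pointwise.
\end{itemize}

\begin{prop}\label{completion}
The completion of $\U_\Q$ is isomorphic to $\U$.
\end{prop}

\begin{proof}
Let $\delta'$ be a one-point extension of a finite $S\subset\U_\Q$, and let $N$ be a large common denominator of the values of $\delta$ on $S$. The ceiling function is monotone and subadditive, so $\lceil N\delta'\rceil/N$ is a rational diversity. It extends $S$ and is within $1/N$ of $\delta'$. By (U2) it is realised in $\U_\Q$, and Theorem \ref{char} applies.
\end{proof}

\section{A dense conjugacy class}

From now on we regard $\U_\Q$ as a dense subset of $\U$. As in \cite{Hal}, which follows \cite[Lemma 6.5]{Ros} here, we need to place nearly isomorphic tuples close together. This is immediate when one diversity dominates the other, and that case will suffice. For a tuple $(x_i)_{i\in I}$ and $J\subset I$, write $x_J=\{x_i:i\in J\}$.

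\begin{lemma}\label{near}
Let $(x_i)_{i\in I}$ be a finite tuple of distinct points of $\U_\Q$ and let $\epsilon>0$ be rational. Let $\rho$ be a rational diversity on $I$ with $\delta(x_J)\leq\rho(J)\leq\delta(x_J)+\epsilon$ for all $J$. Then there are $x'_i\in\U_\Q$ with $\delta(x'_J)=\rho(J)$ for all $J$ and $\delta(x_i,x'_i)=\epsilon$ for all $i$.
\end{lemma}

\begin{proof}
Adjoin new points $x'_i$ to $x_I$, and for nonempty $J,L\subset I$ put
\[
\delta(x'_L)=\rho(L),\qquad\delta(x_J\cup x'_L)=\delta(x_{J\cup L})+\epsilon .
\]
Call the sets of the second kind mixed. The upper bound on $\rho$ gives monotonicity. By the lower bound, erasing primes never increases the value of a set. If two intersecting sets have a mixed union, then one of them is mixed, so erasing primes reduces their sublinearity inequality to that in $x_I$. We thus have a rational diversity, and (U2) applies.
\end{proof}

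\begin{theorem}\label{dense}
Extension to the completion is a continuous injective homomorphism $\aut(\U_\Q)\to\aut(\U)$ with dense image.
\end{theorem}

\begin{proof}
The extensions are automorphisms by \eqref{lip}, and the map is clearly an injective homomorphism. Since automorphisms are isometries, the topology of $\aut(\U)$ is that of pointwise convergence on the dense set $\U_\Q$. This gives continuity.

Let $g\in\aut(\U)$, let $x_1,\dots,x_n\in\U_\Q$ be distinct, and let $\epsilon>0$ be rational. Choose distinct $y_i\in\U_\Q$ with $\sum_i\delta(y_i,gx_i)\leq\epsilon$. By \eqref{lip}, the diversity $\rho(J)=\max\{\delta(x_J),\delta(y_J)\}$ satisfies the hypothesis of Lemma \ref{near} for both $(x_i)$ and $(y_i)$. The resulting tuples $(x'_i)$ and $(y'_i)$ are isomorphic, so some $h\in\aut(\U_\Q)$ sends each $x'_i$ to $y'_i$. Then
\[
\delta(hx_i,gx_i)\leq\delta(hx_i,hx'_i)+\delta(y'_i,y_i)+\delta(y_i,gx_i)\leq3\epsilon.\qedhere
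\]
\end{proof}

The next proof is the joint embedding argument of \cite[Theorem 2.1]{KR}.

\begin{cor}\label{conjugacy}
Both $\aut(\U_\Q)$ and $\aut(\U)$ have a dense conjugacy class.
\end{cor}

\begin{proof}
For a partial automorphism $p$ of $\U_\Q$, let $[p]$ be the set of automorphisms extending it. These sets are nonempty and form a countable base of $\aut(\U_\Q)$. Given $p$ and $q$, let $A$ be a finite set containing their domains and ranges. By (U2) and (U1) there is an automorphism $h$ such that $A\cup hA$ is the disjoint sum of two copies of $A$. Then $p\cup hqh^{-1}$ is a partial automorphism, so $[p]$ meets $h[q]h^{-1}$. Hence each of the countably many open sets $\bigcup_hh[q]h^{-1}$ is dense. By Baire's theorem they have a common element, and its conjugacy class is dense. By Theorem \ref{dense} the image of this class is dense in $\aut(\U)$.
\end{proof}

\section{Ample generics}

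\begin{definition}
A Polish group $G$ has \textnormal{\textbf{ample generics}} if, for every $n\geq1$, its action on $G^n$ by simultaneous conjugation has a comeagre orbit.
\end{definition}

We start with the counting lemma, which does not involve diversities. A \textbf{closure operator} on a set $P$ is a monotone map $\cl$ on its subsets with $\Gamma\subset\cl\Gamma=\cl\cl\Gamma$. The sets $\cl\Gamma$ are called \textbf{closed}. Given a \textbf{height} function $h\colon P\to\R$, write $\Gamma_{<s}=\{x\in\Gamma:h(x)<s\}$. We call $\cl$ \textbf{graded} by $h$ if
\begin{equation}\label{graded}
x\in(\cl\Gamma)\setminus\Gamma\quad\text{implies}\quad x\in\cl(\Gamma_{<h(x)}).
\end{equation}
A \textbf{partial symmetry} is a bijection $q\colon Q\to Q'$ between subsets of $P$ that preserves $h$ and satisfies $x\in\cl\Gamma\iff qx\in\cl(q\Gamma)$ for all $x\in Q$ and $\Gamma\subset Q$.

\begin{lemma}\label{counting}
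Let $P$ be a finite set with a graded closure operator. There is a finite list $(C_\omega)_{\omega\in\Omega}$ of closed sets, in which every closed set occurs, with the following property. For every partial symmetry $q\colon Q\to Q'$ there is a permutation $\sigma$ of $\Omega$ such that
\[
x\in C_\omega\iff qx\in C_{\sigma\omega}\qquad\text{for all }x\in Q,\ \omega\in\Omega .
\]
\end{lemma}

\begin{proof}
For $\Gamma\subset P$, let $n_s(\Gamma)$ be the number of elements of $\Gamma$ of height $s$ that lie outside $\cl(\Gamma_{<s})$. The \emph{profile} of $\Gamma$ is the sequence $(n_s(\Gamma))_{s\in h(P)}$, listed by increasing $s$. We compare profiles lexicographically and make two observations.

(i) \emph{The sets $\Gamma$ and $C=\cl\Gamma$ have the same profile.} By \eqref{graded} we have $\Gamma_{<s}\subset C_{<s}\subset\cl(\Gamma_{<s})$, so $\cl(C_{<s})=\cl(\Gamma_{<s})$. By \eqref{graded} again, an element of $C$ of height $s$ outside this set belongs to $\Gamma$.

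(ii) \emph{If $C\subsetneq D$ are closed, then $D$ has a larger profile than $C$.} Let $s$ be the least height of an element of $D\setminus C$. The profiles agree before $s$, and $\cl(D_{<s})=\cl(C_{<s})\subset C$. So $n_s(D)$ counts everything that $n_s(C)$ counts, and also an element of $D\setminus C$.

Let $c$ be the number of closed sets, and let $\ell(\Gamma)$ be the number of closed sets whose profile is larger than that of $\Gamma$. For closed $C$ define integers $m(C)$ by downward recursion on inclusion (that is, by M\"obius inversion):
\[
m(C)=c^{\ell(C)}-\sum_{D\supsetneq C,\ D\text{ closed}}m(D).
\]
By induction $1\leq m(C)\leq c^{\ell(C)}$. Indeed, the sum has fewer than $c$ terms, and by (ii) each is at most $c^{\ell(D)}\leq c^{\ell(C)-1}$. Form the list by repeating each $C$ exactly $m(C)$ times. By (i), the number of its entries that contain a given $\Gamma\subset P$ is
\[
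\sum_{D\supseteq\cl\Gamma,\ D\text{ closed}}m(D)=c^{\ell(\cl\Gamma)}=c^{\ell(\Gamma)} .
\]
For $\Gamma\subset Q$, inclusion--exclusion now gives
\[
|\{\omega:C_\omega\cap Q=\Gamma\}|=\sum_{\Gamma\subset\Delta\subset Q}(-1)^{|\Delta\setminus\Gamma|}c^{\ell(\Delta)} .
\]
A partial symmetry $q$ preserves profiles, so $\ell(q\Delta)=\ell(\Delta)$. Hence the sets $\{\omega:C_\omega\cap Q=\Gamma\}$ and $\{\omega:C_\omega\cap Q'=q\Gamma\}$ have the same size. Let $\sigma$ map the first bijectively onto the second, for every $\Gamma\subset Q$.
\end{proof}

If $T$ is a diversity and $\Omega$ a nonempty finite set, then $T^\Omega$ is a diversity in which the value of a set is the largest of the values of its projections. Permutations of the coordinates are automorphisms of $T^\Omega$. The following theorem therefore contains Hallb\"ack's extension theorem.

\begin{theorem}\label{eppa}
For every finite diversity $A$ there are a finite diversity $T$, a finite set $\Omega$ and an embedding $e\colon A\to T^\Omega$ such that every partial automorphism of $e(A)$ is induced by a permutation of the coordinates. If $A$ is rational, so is $T$.
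\end{theorem}

\begin{proof}
We may assume $A\neq\emptyset$. Let $M=\delta(A)$, and let $V$ be the set of numbers in $[0,M]$ that are finite sums of values of $\delta$. This set is finite. Let $T$ consist of the functions in $K(A)$ with values in $V$. By Lemma \ref{space} it is a finite diversity, and it is rational if $A$ is.

\emph{The closure operator.} Let $P$ be the set of triples $(a,Y,r)$ with $a\in A$, $Y\subset A$ and $r\in V$. We read such a triple as the statement $f_a(Y)\leq r$ about an unknown nonexpansive map $f$, and we read \eqref{nonexp} as a rule of inference. Thus $(a,Y,r)\in P$ belongs to $\cl\Gamma$ if there are $k\geq1$ and $(a_i,Y_i,r_i)\in\Gamma$, $1\leq i\leq k$, with
\begin{equation}\label{rule}
Y=Y_1\cup\dots\cup Y_k\qquad\text{and}\qquad r\geq\delta(a,a_1,\dots,a_k)+\sum_ir_i .
\end{equation}
Clearly $\cl$ is monotone and $\Gamma\subset\cl\Gamma$. Suppose that each premise $(a_i,Y_i,r_i)$ in \eqref{rule} follows in turn from triples $(a_{ij},Y_{ij},r_{ij})$. Then $Y=\bigcup_{i,j}Y_{ij}$ and, by \eqref{star},
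\begin{align*}
r&\geq\delta(a,a_1,\dots,a_k)+\sum_i\delta(a_i,\{a_{ij}\}_j)+\sum_{i,j}r_{ij}\\
&\geq\delta(a,\{a_{ij}\}_{i,j})+\sum_{i,j}r_{ij}.
\end{align*}
Hence $\cl\cl\Gamma=\cl\Gamma$.

Put $h(a,Y,r)=|Y|+r$. In \eqref{rule} each premise has height at most that of the conclusion. Equality forces $Y_i=Y$, $r_i=r$ and $\delta(a,a_1,\dots,a_k)=0$, so that the premise is the conclusion itself. Thus $\cl$ is graded by $h$. Let $(C_\omega)_{\omega\in\Omega}$ be the list given by Lemma \ref{counting}.

\emph{The embedding.} For a closed set $C$, let $f^C_a(Y)$ be the least $r$ with $(a,Y,r)\in C$, or $M$ if there is none. We claim that $f^C$ satisfies \eqref{nonexp}. Let $r=\delta(a,a_1,\dots,a_k)+\sum_if^C_{a_i}(Y_i)$. If $r\geq M$ there is nothing to prove. Otherwise $r\in V$ and every $(a_i,Y_i,f^C_{a_i}(Y_i))$ lies in $C$, so $(a,\bigcup_iY_i,r)\in C$, as required. Therefore $f^C$ is a nonexpansive map $A\to T$.

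Since $\kappa$ satisfies \eqref{nonexp}, the set $C=\{(a,Y,r)\in P:\kappa_a(Y)\leq r\}$ is closed, and for this set $f^C=\kappa$. So all coordinates of
\[
e\colon A\to T^\Omega,\qquad e(a)=\big(f^{C_\omega}_a\big)_{\omega\in\Omega},
\]
are nonexpansive, and at least one is an embedding. Hence $e$ is an embedding.

\emph{The permutations.} Let $p$ be a partial automorphism of $A$. For $a$ in its domain put $q(a,Y,r)=(pa,Y,r)$, leaving $Y$ unchanged. The map $q$ preserves $h$, and an instance of \eqref{rule} in its domain holds if and only if its image does. So $q$ is a partial symmetry. Let $\sigma$ be the permutation given by Lemma \ref{counting}. Then $(a,Y,r)\in C_\omega$ if and only if $(pa,Y,r)\in C_{\sigma\omega}$. Consequently $e(pa)_{\sigma\omega}=e(a)_\omega$ for every $\omega$ and every $a$ in the domain of $p$.
\end{proof}

\begin{remark}
For a metric space $(A,d)$ the sets $Y$ can be left out. Take $P=A\times V$ with $h(a,r)=r$, and let $(a,r)$ follow from $(b,s)$ when $r\geq d(a,b)+s$. The maps $f^C$ are then $1$-Lipschitz functions $A\to V$, and they include all the functions $d(b,\cdot)$. This proves the theorem of Solecki \cite{Sol} and Vershik \cite{Ver} on extending partial isometries, with the finite grid $V^\Omega\subset\ell_\infty(\Omega)$ as the extension.
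\end{remark}

\begin{remark}
Fix a linear order on $\Omega$ and, as in \cite{HKN1}, choose the bijections at the end of the proof of Lemma \ref{counting} to be increasing. Then $\sigma_{p'p}=\sigma_{p'}\sigma_p$ whenever the domain of $p'$ is the range of $p$. This recovers the coherent form of the extension theorem recorded in \cite[Theorem 7.10]{HK}.
\end{remark}

The passage from an extension theorem to ample generics is due to Hodges, Hodkinson, Lascar and Shelah \cite{HHLS}; see also \cite{KR}. We include it for completeness.

\begin{theorem}\label{ample}
The group $G=\aut(\U_\Q)$ has ample generics.
\end{theorem}

\begin{proof}
Fix $n$. A \emph{system} is a finite rational diversity with an $n$-tuple of automorphisms. If a system $A$ lies in $\U_\Q$, let $[A]\subset G^n$ be the set of tuples extending its automorphisms. This set is clopen, and it is nonempty by (U1). Consider the following requirements on $\bar g\in G^n$.
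\begin{itemize}
\item[(a)] For a finite $F\subset\U_\Q$: some finite $\bar g$-invariant set contains $F$.
\item[(b)] For a possibly empty system $A$ in $\U_\Q$ and a system $B$ extending it: if $\bar g\in[A]$, then $B$ embeds equivariantly into $(\U_\Q,\bar g)$ over $A$.
\end{itemize}
Taking $B$ up to isomorphism over $A$, there are countably many requirements, and each defines an open set. We show that each of these sets is dense.

Let $O\subset G^n$ be open, let $\bar g\in O$, and let $F\subset\U_\Q$ be finite. Enlarge $F$ so that every tuple agreeing with $\bar g$ on $F$ lies in $O$. Apply Theorem \ref{eppa} to $F\cup g_1F\cup\dots\cup g_nF$, and use (U2) to embed the result over this set. Extending the maps $g_i|_F$, we obtain a system $C\supseteq F$ in $\U_\Q$ with $[C]\subset O$. This settles (a). For (b), start with $F=A$. If the system $C$ does not extend the system $A$, then (b) holds vacuously on $[C]$. Otherwise we may assume $B\cap C=A$, and Lemma \ref{amalgam} makes $B\cup C$ a system. Embed it into $\U_\Q$ over $C$. Every tuple in $[B\cup C]\subset O$ then satisfies (b).

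The tuples meeting all requirements therefore form a comeagre set, and it remains to show that any two of them, $\bar g$ and $\bar g'$, are conjugate. Let $\varphi$ be an equivariant isomorphism from a finite $\bar g$-invariant set onto a finite $\bar g'$-invariant set. By (a) for $\bar g$, the domain of $\varphi$ and any prescribed point lie in a finite $\bar g$-invariant set. By (b) for $\bar g'$, the map $\varphi$ extends equivariantly to that set. The same applies to $\varphi^{-1}$. Going back and forth from the empty map, we obtain an element of $G$ that conjugates $\bar g$ to $\bar g'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNT}
D.~Bryant, A.~Nies and P.~Tupper.
A universal separable diversity.
\emph{Anal. Geom. Metr. Spaces}, 5:138--151, 2017.

\bibitem{BT}
D.~Bryant and P.~F. Tupper.
Hyperconvexity and tight-span theory for diversities.
\emph{Adv. Math.}, 231(6):3172--3198, 2012.

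\bibitem{Hal}
A.~Hallb\"ack.
Automorphism groups of universal diversities.
arXiv:2004.11798, 2020.

\bibitem{HL}
B.~Herwig and D.~Lascar.
Extending partial automorphisms and the profinite topology on free groups.
\emph{Trans. Amer. Math. Soc.}, 352(5):1985--2021, 2000.

\bibitem{Hod}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem{HHLS}
W.~Hodges, I.~Hodkinson, D.~Lascar and S.~Shelah.
The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph.
\emph{J. London Math. Soc. (2)}, 48(2):204--218, 1993.

\bibitem{HK}
J.~Hubi\v cka and M.~Kone\v cn\'y.
Twenty years of Ne\v set\v ril's classification programme of Ramsey classes.
arXiv:2501.17293, 2025.

\bibitem{HKN1}
J.~Hubi\v cka, M.~Kone\v cn\'y and J.~Ne\v set\v ril.
A combinatorial proof of the extension property for partial isometries.
\emph{Comment. Math. Univ. Carolin.}, 60(1):39--47, 2019.

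\bibitem{HKN2}
J.~Hubi\v cka, M.~Kone\v cn\'y and J.~Ne\v set\v ril.
All those EPPA classes (strengthenings of the Herwig--Lascar theorem).
arXiv:1902.03855, 2019.

\bibitem{Kat}
M.~Kat\v etov.
On universal metric spaces.
In \emph{General Topology and its Relations to Modern Analysis and Algebra VI}, pages 323--330. Heldermann, 1988.

\bibitem{Kec}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{KR}
A.~S. Kechris and C.~Rosendal.
Turbulence, amalgamation, and generic automorphisms of homogeneous structures.
\emph{Proc. Lond. Math. Soc. (3)}, 94(2):302--350, 2007.

\bibitem{McS}
E.~J. McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{Ros}
C.~Rosendal.
A topological version of the Bergman property.
\emph{Forum Math.}, 21(2):299--332, 2009.

\bibitem{Sol}
S.~Solecki.
Extending partial isometries.
\emph{Israel J. Math.}, 150:315--331, 2005.

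\bibitem{Usp}
V.~V. Uspenskij.
On the group of isometries of the Urysohn universal metric space.
\emph{Comment. Math. Univ. Carolin.}, 31(1):181--182, 1990.

\bibitem{Ver}
A.~M. Vershik.
Globalization of the partial isometries of metric spaces and local approximation of the group of isometries of Urysohn space.
\emph{Topology Appl.}, 155(14):1618--1626, 2008.

\end{thebibliography}

\end{document}
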